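\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\V}{\mathcal V}
\newcommand{\G}{\mathcal G}
\newcommand{\R}{\mathcal R}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Secular growth in a scalar wave background to all loop orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We resum the leading secular corrections, $(\lambda^2T)^n$, to all scalar correlation functions of two-dimensional Yukawa theory in a scalar wave. Every omitted diagram is shown to be suppressed by a power of the coupling $\lambda$. For any wave lighter than a kink the resummed mean field exists at all times and relaxes, in the co-moving region, to the minimum of the effective potential. The fluctuations, however, never become stationary. For every such non-trivial wave the Keldysh propagator and the level population are unbounded, and reach values at least of order $\ln^2(\lambda^2T)$.
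\end{abstract}

\tableofcontents

\section{Introduction}

In a strong background field, loop corrections calculated in the Schwinger--Keldysh technique \cite{Kamenev} often grow with the evolution time $T$. Examples include de Sitter space \cite{KP}, electric fields \cite{AAP} and gravitational collapse \cite{AGP}. However small the coupling is, such corrections eventually compete with the tree-level result. One then has to find out which diagrams are the leading ones, add them up, and see where the sum takes the system.

Akhmedov, Diatlyk and Semenov \cite{ADS} proposed to study these questions in the theory
\begin{equation}\label{action}
S=\int d^2x\Big[\tfrac12(\partial_\mu\phi)^2+i\bar\psi\slashed\partial\psi-\lambda\phi\bar\psi\psi\Big]
\end{equation}
in the wave $\lambda\phi=\Phi(v)$, where $v=(t-x)/\sqrt2$ and $u=(t+x)/\sqrt2$. They found the exact fermion modes and the scalar current. The corresponding effective potential was discussed in \cite{ALT}.

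Our starting point is the work of Akhmedov and Diatlyk \cite{AD}, who made the scalar dynamical. First, they found at one loop that the anomalous average $\kappa_{pq}$ of the modes moving with the wave grows as $\lambda^2T$, while the level population $n_{pq}$ does not grow. Second, they wrote a Dyson--Schwinger equation for $\kappa_{pq}$ alone, on the fixed background. They did not find its general solution, but obtained a formal stationary one, $\kappa_{pq}=-2\pi\delta(p+q)$ with $p,q\ge0$. Third, they suggested that the field rolls down to the minimum of the effective potential. We know of no later resummation in this model.

In the present paper we carry out the complete leading resummation and study its late-time behaviour. The equation of \cite{AD} turns out to miss two kinds of leading terms: tadpoles, which deform the wave, and the level population, which is generated at the second order in $\lambda^2T$. With these terms included, the rolling does take place, but no stationary state is reached.

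Several tools are borrowed. The dominance of a classical field and of linearized fluctuations around it is familiar from \cite{Hepp,EG}. Secular terms were resummed in other non-stationary models by Trunin \cite{Trunin}. Our estimate of diagrams is a real-time form of heavy-particle decoupling \cite{AC}; for a Euclidean expansion in a closely related Yukawa model see \cite{BG}. At late times we use normal forms \cite{Shatah} and the wave packet method of Ifrim and Tataru \cite{IT}. The logarithmic phase that appears there is known for small solutions of Klein--Gordon equations \cite{Delort,LS}. Here no smallness is assumed, and the phase serves to bound the quantum fluctuations from below.

As usual, resummation means that the limit $\lambda\to0$ at fixed $\lambda^2T$ is taken in each diagram and the results are summed. We do not construct the theory non-perturbatively. The late-time statements are proved for the resummed expressions.

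In section \ref{s2} we specify the state and the variables. In section \ref{s3} we find the leading diagrams at all orders. In section \ref{s4} we obtain the resummed mean field and Keldysh propagator. In section \ref{s5} we show that the latter has no stationary limit. Section \ref{s6} contains the conclusions. The longer calculations are given in the appendices.

\section{Action, initial state and slow variables}\label{s2}

The theory \eqref{action} needs one counterterm, proportional to $\lambda^2\phi^2$, which trades the cutoff for a scale $m$. The effective potential of \cite{ALT} then reads
\begin{equation}
V(\Phi)=\frac{m^2}{\pi}\V\Big(\frac\Phi m\Big),\qquad \V(\sigma)=\frac{\sigma^2}{2}\ln\sigma-\frac{\sigma^2-1}{4},\qquad \V'(\sigma)=\sigma\ln\sigma .
\end{equation}
We consider waves
\begin{equation}
\Phi(v)=m\,[1+w_0(v)]>0,
\end{equation}
where $w_0$ is smooth and supported in $0<v<\ell$. Thus the field ahead of the wave is at the minimum of $V$. This choice matters. Any other positive asymptotic value is shifted by the tadpole by $-\frac12\lambda^2V'T^2$, so that the series in $\lambda^2T$ is not the leading one. The asymptotic value zero is a maximum of $V$ and is not treated here.

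We measure $v$ in some fixed unit of length and define
\begin{equation}
\tau=\frac{\lambda^2u}{2\pi},\qquad X^0=\tau+v,\qquad X^1=\tau-v,\qquad \Box_X=\partial_\tau\partial_v .
\end{equation}
At fixed $v$ and large $t=T$ one has $\tau\approx\lambda^2T/(\sqrt2\,\pi)$. The leading secular terms are therefore those that survive as $\lambda\to0$ at fixed $X$.

The map $(t,x)\to X$ is a boost followed by a dilatation by $\lambda/\sqrt\pi$. Put $\phi=m/\lambda+\varphi$ and $\epsilon=\lambda/m$. After a rescaling of the spinor components, the Lagrangian in the coordinates $X$ is
\begin{equation}\label{scaled}
\tfrac12(\partial\varphi)^2+\bar\psi\big(i\slashed\partial-M-\sqrt\pi\,\varphi\big)\psi+\epsilon^{-1}j\varphi,\qquad M=\frac{\sqrt\pi}{\epsilon},
\end{equation}
plus the counterterm. The effective potential becomes $\epsilon^{-2}\V(1+\epsilon\varphi)$. So the secular limit is the limit of a heavy fermion.

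We have added to \eqref{scaled} a source that creates the wave from the vacuum:
\begin{equation}
j=\delta_\Delta(\tau)\,w_0'(v).
\end{equation}
Here $\delta_\Delta\ge0$ is a smooth function of unit integral supported in $-\Delta<\tau<0$, and we send $\Delta\to0$ after $\lambda\to0$. The wave is thus prepared slowly for the fermions and quickly compared with the secular time $1/\lambda^2$. This is our version of the adiabatic switching of \cite{AD}. It avoids the infrared divergence of the massless Fock vacuum and gives the same initial values: at $\tau=0$ the mean field is $\Phi(v)$, and $n=\kappa=0$ for the co-moving modes.

\section{Loop corrections to the scalar correlation functions}\label{s3}

After the fermions are integrated out, each closed fermion loop is a non-local vertex for $\varphi$. The loop with one leg is cancelled by the counterterm. The loop with two legs, taken at zero momentum together with the counterterm, gives $\varphi$ the unit mass, $\V''(1)=1$. We include this mass in the propagator and call the rest of the two-leg loop a bubble.

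Consider a connected Schwinger--Keldysh diagram at $j=0$ with $E$ external scalar legs, smeared with a smooth function of $X$ of compact support. Let it contain $N_2$ bubbles, and let $L$ be the number of loops left after every fermion loop is shrunk to a point. In appendix \ref{A} we show that:
\begin{enumerate}
\item for any $\delta>0$ the diagram is
\begin{equation}\label{count}
O\big(\epsilon^{E-2+2L+2N_2-\delta}\big);
\end{equation}
\item if $L=N_2=0$, it differs by $O(\epsilon^{E-1})$ from the same tree diagram in the local theory with the potential $\epsilon^{-2}\V(1+\epsilon\varphi)$.
\end{enumerate}

Each insertion of $j$ adds one external leg and one factor $\epsilon^{-1}$, so \eqref{count} holds at every order in $j$. At a given order in $j$ and $\epsilon$ there are finitely many diagrams. Hence \emph{the leading secular part of every connected scalar correlation function is the sum of trees of the local theory}. These trees contain any number of fermion loops. All other contributions are smaller by at least one power of $\lambda$.

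The sum of trees is obtained from the saddle point on the Keldysh contour. Since $j$ is the same on both branches, the saddle point is the retarded solution of $\Box_X\sigma+\V'(\sigma)=j$. We write $\sigma=1+w$ and $F(w)=(1+w)\ln(1+w)$. In the integral form of this equation the source enters as $w_0(v)\int_{-\infty}^\tau\delta_\Delta$, so the limit $\Delta\to0$ exists by Gronwall's inequality. For $\tau>0$ it gives
\begin{equation}\label{mean}
\lambda\langle\phi\rangle\to m(1+w),\qquad \partial_\tau\partial_vw=-F(w),\qquad w(0,v)=w_0(v),\qquad w|_{v\le0}=0 .
\end{equation}
The connected two-point function is that of a Gaussian field $\hat\eta$, which starts in the vacuum and obeys
\begin{equation}\label{lin}
(\partial_\tau\partial_v+1+U)\,\hat\eta=0,\qquad U=\ln(1+w).
\end{equation}
The connected $E$-point functions with $E\ge3$ are $O(\lambda^{E-2})$. They are given by trees with the propagator of $\hat\eta$ and the vertices $\epsilon^{n-2}\V^{(n)}(1+w)$.

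Although the cubic vertex is small, it cannot be dropped. It contributes $\lambda^3T$, and the tadpole attached to it contributes $\lambda T$. The product is of the leading order $(\lambda^2T)^2$.

\section{Dyson equations and their solution}\label{s4}

\subsection{The mean field}

Define $P=\int w_0'^2\,dv$ and $H=\int\V(1+w_0)\,dv$. From now on we assume that
\begin{equation}\label{kink}
\sqrt{PH}<2\int_0^1\sqrt{\V(\sigma)}\,d\sigma .
\end{equation}
The light-cone momenta of the wave are $\epsilon^{-2}P/\sqrt2$ and $\epsilon^{-2}\sqrt2H$, so its invariant mass is $\epsilon^{-2}\sqrt{2PH}$. Thus \eqref{kink} says precisely that the wave is lighter than the classical kink of $V$ joining $-m$ to $m$. Amplitudes of order $m$ are allowed. We show below that:
\begin{enumerate}
\item the solution of \eqref{mean} exists for all $\tau\ge0$ and obeys $0<\sigma_-\le1+w\le\sigma_+$, where $2\big|\int_1^{\sigma_\pm}\sqrt\V\,d\sigma\big|=\sqrt{PH}$;
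\item $w(\tau,v)\to0$ as $\tau\to\infty$, uniformly on bounded intervals of $v$.
\end{enumerate}

Modify $\V$ outside a neighbourhood of $[\sigma_-,\sigma_+]$ so that $\V''$ is bounded and $\V\ge c\,w^2$. Then the iterations of $w=w_0-\int_0^\tau\!\int_0^vF(w)$ converge to a smooth solution on any rectangle. It satisfies
\begin{equation}\label{local}
\partial_\tau w_v^2+2\partial_v\V=0,\qquad \partial_vw_\tau^2+2\partial_\tau\V=0,
\end{equation}
where the subscripts $\tau$ and $v$ denote derivatives. Integration over a rectangle gives
\begin{align}
\int_0^vw_v^2(\tau,v')\,dv'+2\int_0^\tau\V(\tau',v)\,d\tau'&=\int_0^vw_0'^2\,dv'\le P,\label{fl1}\\
\int_0^\tau w_\tau^2(\tau',v)\,d\tau'+2\int_0^v\V(\tau,v')\,dv'&=2\int_0^v\V(0,v')\,dv'\le2H.\label{fl2}
\end{align}
So $w$ and $w_v$ are square integrable on every slice $\tau=\mathrm{const}$, and $w\to0$ as $v\to\infty$. On a slice $\sigma$ must therefore travel from $1$ to any value it takes and back. As in the Bogomolny bound \cite{Bog},
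\begin{equation}
2\Big|\int_1^{\sigma(\tau,v)}\sqrt\V\,d\sigma\Big|\le\int|w_v|\sqrt\V\,dv\le\sqrt{PH}.
\end{equation}
The modified region is never visited, which proves the first statement.

By \eqref{fl1} and \eqref{fl2}, $w$ and $w_\tau$ are also square integrable in $\tau$ at each $v$. Hence $w\to0$ as $\tau\to\infty$. The convergence is locally uniform because $|w(\tau,v)-w(\tau,v')|^2\le P|v-v'|$. This proves the second statement.

Below we will need the relations
\begin{equation}\label{cons}
\int w_v^2\,dv=P,\qquad\int w^2dv\le C,\qquad\int v\,w_v^2\,dv\le\ell P+2H\tau .
\end{equation}
The first holds because the second term in \eqref{fl1} is integrable in $v$, and so tends to zero along a sequence $v\to\infty$. The second follows from \eqref{fl2}. The third is obtained by integrating the first equation in \eqref{local} with the weight $v$.

The condition \eqref{kink} is preserved when $w_0\to sw_0$ with $0\le s\le1$. On any rectangle the solution is analytic in $s$ near this segment. So the series of trees converges for small $s$, and its analytic continuation to $s=1$ is the solution just found.

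\subsection{The Keldysh propagator for scalars}

We write $\tilde f(k)=\int dv\,e^{ikv}f(v)$ and expand
\begin{equation}
\hat\eta=\int_0^\infty\frac{dk}{2\pi\sqrt{2k}}\big[\hat\alpha_k(\tau)e^{-ikv}+h.c.\big],\qquad n_{kl}=\langle\hat\alpha_k^\dagger\hat\alpha_l\rangle,\qquad\kappa_{kl}=\langle\hat\alpha_k\hat\alpha_l\rangle .
\end{equation}
These are the co-moving modes of \cite{AD}, with $k=\sqrt2\,p$ and with the mean field subtracted. Eq.~\eqref{lin} becomes $i\partial_\tau\hat\alpha=A\hat\alpha+B\hat\alpha^\dagger$, where products are taken with the measure $dl/2\pi$ and
\begin{equation}
A_{kl}=\frac{2\pi\delta(k-l)}{k}+\frac{\tilde U(\tau,k-l)}{\sqrt{kl}},\qquad B_{kl}=\frac{\tilde U(\tau,k+l)}{\sqrt{kl}} .
\end{equation}
Thus, order by order in $U$, the complete Dyson--Schwinger system is
\begin{equation}\label{DS}
\begin{aligned}
i\partial_\tau\kappa&=B+A\kappa+\kappa A^T+Bn+n^TB,\\
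i\partial_\tau n&=nA^T-\bar An+\bar\kappa B-\bar B\kappa .
\end{aligned}
\end{equation}
The equation of \cite{AD} has the structure of the first line, with $n=0$ and $U$ frozen at $U_0=\ln(\Phi/m)$. Such a truncation cannot be consistent, since for any normalized mode positivity requires $|\kappa|^2\le n(n+1)$.

The solution is conveniently written in position space. Let $g_k$ solve \eqref{lin} and coincide with $g_k^0=e^{-ikv-i\tau/k}$ at $\tau=0$ and for $v\le0$:
\begin{equation}\label{modes}
g_k(\tau,v)=g_k^0(\tau,v)-\int_0^\tau d\tau'\!\int_0^vdv'\,\big[(1+U)g_k-g_k^0\big](\tau',v').
\end{equation}
Since $U$ is bounded, the iterations of this equation converge for all $\tau$ and $v$. The resummed connected Keldysh propagator is
\begin{equation}\label{DK}
D^K(1,2)=-i\int_0^\infty\frac{dk}{4\pi k}\big[g_k(1)\,\bar g_k(2)+c.c.\big].
\end{equation}
For a real test function $f(v)$ it defines the variance
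\begin{equation}\label{Q}
Q_\tau(f)=\Big\langle\Big(\int f\,\partial_v\hat\eta\,dv\Big)^2\Big\rangle=\int_0^\infty\frac{dk}{4\pi k}\Big|\int f\,\partial_vg_k\,dv\Big|^2 .
\end{equation}
Its vacuum value is $Q_0(f)=\int_0^\infty\frac{dk}{4\pi}\,k|\tilde f|^2$. In terms of $n$ and $\kappa$,
\begin{equation}\label{Qnk}
Q_\tau(f)-Q_0(f)=\int_0^\infty\frac{dk\,dl}{(2\pi)^2}\sqrt{kl}\,\Big[\tilde f(k)\bar{\tilde f}(l)\,n_{kl}-\re\big(\bar{\tilde f}(k)\bar{\tilde f}(l)\,\kappa_{kl}\big)\Big].
\end{equation}

In appendix \ref{B} we expand \eqref{Q} at small $\tau$. The leading terms are
\begin{equation}\label{early}
\kappa_{kl}\simeq-i\tau\,\frac{\tilde U_0(k+l)}{\sqrt{kl}},\qquad n_{kl}\simeq\frac{\tau^2}{2\pi}\ln\frac1\tau\;\frac{\bar{\tilde U}_0(k)\,\tilde U_0(l)}{\sqrt{kl}} .
\end{equation}
The first formula is the linear growth discovered in \cite{AD}, with the renormalized coefficient now in closed form. The second shows that the level population survives in the same limit. Its logarithm comes from pairs in which one quantum is soft.

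\section{Absence of a stationary state}\label{s5}

To measure the size of the Keldysh propagator we define
\begin{equation}
\G(\tau)=\sup_f\frac{Q_\tau(f)}{\|f\|_*^2},\qquad\|f\|_*^2=\int_0^\infty\frac{dk}{4\pi}(1+k)|\tilde f(k)|^2,
\end{equation}
where $f$ is real, smooth and supported in $|v|<\tau^2$. This quantity is finite at each $\tau$ (appendix \ref{B}). It is at least $1$, because the region $v<0$ is in the vacuum. It equals $1$ in the vacuum state, is bounded in a thermal state, and does not feel a zero-mode condensate.

We show below that \emph{there is a numerical constant $\gamma>0$ such that, for every wave $w_0\not\equiv0$ obeying \eqref{kink}, either}
\begin{enumerate}
\item $\G(\tau)>\tau^\gamma$ \emph{at arbitrarily late times, or}
\item $\G(\tau)\ge c\ln^2\tau$ \emph{at all sufficiently late times, with $c>0$ depending on the wave.}
\end{enumerate}
In both cases
\begin{equation}\label{main}
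\limsup_{\tau\to\infty}\frac{\G(\tau)}{\ln^2\tau}>0 .
\end{equation}
For the normalized mode singled out by $f$, one has $Q_\tau/Q_0=1+2n_f+2\re\kappa_f\le2+4n_f$. So \eqref{main} also holds for the largest level population.

For the proof we assume that $\G\le\tau^\gamma$ at all late times and derive the second statement. Constants $C$ and $c$ may depend on the wave.

\subsection{Symmetry modes}

By translation and boost invariance, the functions
\begin{equation}
\zeta_1=w_v,\qquad\zeta_2=\tau w_\tau-vw_v
\end{equation}
solve \eqref{lin}. They vanish for $v\le0$, and at $\tau=0$ they are smooth and supported in $(0,\ell)$. Each of them can be expanded as
\begin{equation}
\zeta=\int_0^\infty\frac{dk}{2\pi}\big[\tilde\zeta(0,k)\,g_k+c.c.\big].
\end{equation}
Indeed, the two sides agree at $\tau=0$. For $v\le0$ the right hand side is $\int_{-\infty}^\infty\frac{dk}{2\pi}\tilde\zeta(0,k)\,e^{-ikv-i\tau/k}$. This vanishes when the contour is closed in the upper half-plane, where $|e^{-i\tau/k}|\le1$. The solution with given data on these two characteristics is unique, so the two sides agree everywhere.

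The Cauchy--Schwarz inequality and \eqref{Q} now give, for $f$ supported in $|v|<\tau^2$,
\begin{equation}\label{unc}
\Big|\int f\,\partial_v\zeta\,dv\Big|\le4\sqrt{Q_0(\zeta|_{\tau=0})\,Q_\tau(f)}\le C\,\G^{1/2}\,\|f\|_2^{1/2}\|f\|_{H^1}^{1/2},
\end{equation}
where $\|f\|_{H^1}^2=\|f\|_2^2+\|f'\|_2^2$. By \eqref{mean}, $\partial_v\zeta_2=-\partial_v(vw_v)-\tau F(w)$. According to \eqref{unc} this is a bounded functional on $H^1$. By the Riesz theorem, on $|v|<\tau^2$,
\begin{equation}\label{ode}
\partial_v(vw_v)+\tau F(w)=-\partial_vq_1-q_0,\qquad\|q_0\|_2+\|q_1\|_2\le C\G^{1/2}.
\end{equation}
Thus, if the quantum fluctuations are moderate, the mean field on each slice behaves as a weakly forced oscillator.

\subsection{Localization of the energy}

Introduce $\rho=2\sqrt{\tau v}$, the rapidity $y=\frac12\ln(v/\tau)$, and the window
\begin{equation}
I_\tau=\{|y|\le2\gamma\ln\tau\}=\{\tau^{1-4\gamma}\le v\le\tau^{1+4\gamma}\}.
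\end{equation}
We claim that
\begin{equation}\label{tight}
\int_{I_\tau}w_v^2\,dv\to P>0 .
\end{equation}
By \eqref{cons}, the region $v>\tau^{1+4\gamma}$ contributes $O(\tau^{-4\gamma})$.

For the other side, let $\chi$ be a smooth cutoff equal to $1$ for $v<v_*=\tau^{1-4\gamma}$ and to $0$ for $v>2v_*$. Multiply \eqref{ode} by $\chi w$ and integrate. Using \eqref{cons} and $wF(w)\ge cw^2$, we get
\begin{equation}
c\,\tau\int\chi w^2\,dv\le\int\chi\,v\,w_v^2\,dv+\int v\,\chi_v\,ww_v\,dv+C\G^{1/2}\le Cv_* .
\end{equation}
Hence $\|\chi w\|_2\le C\tau^{-2\gamma}$. Now apply \eqref{unc} to $\zeta_1$ with $f=\chi w$:
\begin{equation}
\int\chi w_v^2\,dv=-\int\chi w\,\partial_v\zeta_1\,dv-\int\chi_v\,ww_v\,dv\le C\tau^{\gamma/2-\gamma}+\frac C{v_*}\to0 .
\end{equation}
This proves \eqref{tight}.

\subsection{The logarithmic growth}

In appendix \ref{C} we construct from \eqref{ode} a complex amplitude $b(\tau,y)$, continuous in $y$, such that $w\simeq\rho^{-1/2}\re(b\,e^{-i\rho})$. If $\gamma$ is small enough, there is a continuous function $b_\infty(y)$ for which the following holds.
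\begin{enumerate}
\item[(a)] Uniformly on bounded intervals of $y$,
\begin{equation}\label{phase}
b(\tau,y)=b_\infty(y)\exp\Big(\frac i6|b_\infty(y)|^2\ln\tau\Big)+o(1).
\end{equation}
\item[(b)] If $b_\infty\equiv0$, then $\int_{I_\tau}w_v^2\,dv\to0$.
\item[(c)] $\int_0^\infty|b_\infty|^2dy<\infty$.
\item[(d)] On any fixed bounded interval of $y$, $\|\partial_yb\|_{L^2(dy)}\le C\G^{1/2}$ at late times.
\end{enumerate}
By (b) and \eqref{tight}, $b_\infty$ is not identically zero. By (c), its modulus is then not constant. So there is an interval $[y_1,y_2]$ on which $b_\infty\neq0$ and for which $|b_\infty(y_1)|\ne|b_\infty(y_2)|$.

By (a), $|b|$ is bounded below on this interval at late times, while the phase of $b$ changes along it by
\begin{equation}
\tfrac16\big(|b_\infty(y_2)|^2-|b_\infty(y_1)|^2\big)\ln\tau+O(1).
\end{equation}
Therefore $\int_{y_1}^{y_2}|\partial_yb|\,dy\ge c\ln\tau$, and (d) gives $\G\ge c\ln^2\tau$. This completes the proof.

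\section{Conclusions}\label{s6}

First, we estimated every diagram for the scalar correlation functions at fixed $\lambda^2T$ and summed the leading ones. The result, \eqref{mean} and \eqref{DK}, replaces the truncated Dyson--Schwinger equation of \cite{AD}.

Second, for every wave lighter than a kink we showed that the mean field in the co-moving region tends to the minimum of the effective potential. This confirms the picture suggested in \cite{AD}. The wave is not a passive background. In particular, by the equation of motion the renormalized scalar current is $\frac m\pi F(w)$, which departs from its tree-level value at order one when $\lambda^2T\sim1$.

Third, we showed that the resummation does not remove the secular growth. The stationary solution proposed in \cite{AD} is supported at zero momentum and has $\G=1$, whereas the actual $\G$ is unbounded for every non-trivial wave in our class.

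The mechanism can be read off from \eqref{phase}. The spreading wave is a family of oscillators labelled by rapidity, whose frequencies depend on their amplitudes. In one spatial dimension the frequency shift decays only as $1/\tau$. Zero-point fluctuations of the amplitude therefore turn into phase fluctuations that grow as $\ln\tau$, as happens for light in a Kerr medium \cite{KY}.

We have not proved an upper bound matching \eqref{main}, and have not excluded the faster growth allowed by the first alternative of section \ref{s5}. Waves violating \eqref{kink}, and the limit $T\to\infty$ at fixed $\lambda$, also remain to be studied.

\appendix

\section{Estimate of an arbitrary diagram}\label{A}

\subsection{Propagators on a tilted contour}

Shift $X^0$ so that all external points have $X^0<0$. Parametrize the Euclidean time $t_E=iX^0$ as
\begin{equation}
t_E=e^{i\theta}s\quad(s<0),\qquad t_E=e^{-i\theta}s\quad(s>0).
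\end{equation}
At $\theta=0$ this is the Euclidean line. The limit $\theta\to\pi/2$ gives the Keldysh contour, $X^0=-|s|$, with the vacuum $i0$ prescription.

Put $\nu=\cos\theta$. For two points with separations $\Delta s$ and $\Delta x$, let $d^2=\Delta s^2+\Delta x^2$ and $r^2=\Delta t_E^2+\Delta x^2$. Then
\begin{equation}
\re r\ge\nu d/3 .
\end{equation}
Indeed, take $\Delta s>0$. The inequality $\re\sqrt{ab}\ge\sqrt{\re a\,\re b}$, applied to $a,b=\Delta t_E\pm i\Delta x$, gives $\re r\ge\nu\Delta s$. This suffices for $|\Delta x|\le2\Delta s$. Otherwise $(\re r)^2\ge\re r^2\ge\Delta x^2-\Delta s^2\ge\frac35d^2$.

The propagators are $D_\mu=K_0(\mu r)/2\pi$ and $S=(M-\slashed\partial)D_M$, and we write $D=D_1$. Since $|K_n(r)|\le K_n(\re r)$,
\begin{equation}
|D_\mu|\le K_0\Big(\frac{\nu\mu d}3\Big),\qquad|\nabla D|\le\frac C\nu K_1\Big(\frac{\nu d}3\Big),\qquad|S|\le\frac{CM}\nu K_1\Big(\frac{\nu Md}3\Big).
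\end{equation}
All constants below are bounded by a power of $1/\nu$, which we do not display.

\subsection{Power counting}

The bubble has the standard spectral representation
\begin{equation}
\Pi=\int_{4M^2}^\infty d\mu^2\,\varrho\,\Big(\frac{\mathbf 1}{\mu^2}-D_\mu\Big)=-\nabla^2\mathcal B,\qquad\mathcal B=\int_{4M^2}^\infty\frac{d\mu^2}{\mu^2}\,\varrho\,D_\mu,
\end{equation}
with $\varrho=\frac12\sqrt{1-4M^2/\mu^2}$. Hence $D\Pi=(\mathbf 1-D)\mathcal B$. The kernel $\mathcal B$ is bounded by a function of $d$ whose $L^q$ norm is $O(M^{-2/q})$ for $1\le q<\infty$. By Young's inequality, a line with $n_2\ge1$ bubbles is bounded by a function of $d$ with $L^1$ and $L^\infty$ norms $O(M^{-2n_2+\delta})$. A line without bubbles is bounded by a function that lies in every $L^q$ with $1\le q<\infty$.

In a fermion loop with $n\ge3$ legs, choose one point $Y$ as the base and write the others as $Y+\xi_i/M$. The integration over these other points is bounded by
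\begin{equation}
CM^{2-n}\int\prod_{i=1}^{n-1}d^2\xi_i\,W(\xi),\qquad W=\prod_{i=1}^nK_1\Big(\frac\nu3|\xi_i-\xi_{i-1}|\Big),\qquad\xi_0=\xi_n=0 .
\end{equation}
Young's inequality gives $\int W^q\le\|K_1^q\|_{n/(n-1)}^n$, and $K_1$ lies in $L^a(\mathbb R^2)$ for $1\le a<2$. Thus $W\in L^1\cap L^{5/4}$. By the exponential decay of $K_1$, this remains true after multiplication by any polynomial in $\xi$.

A scalar line without bubbles that has both ends on the same fermion loop is bounded by $C(M/|\xi_i-\xi_j|)^{\delta'}$, with $\delta'$ arbitrarily small. By H\"older's inequality any finite product of such factors is integrable against $W$, at the cost of $M^\delta$.

It remains to integrate over the base points and the external points at fixed $\xi$. Choose a spanning tree of the scalar graph, and suppose that $L'$ lines joining different points are left outside it. If $L'=0$, integrate over the ends of the tree one by one, using the $L^1$ norms. If $L'\ge1$, use H\"older's inequality with the product of the tree lines as the measure. This reduces the problem to one extra line raised to the power $L'$. After the branches are integrated out, a single cycle remains. It is a convolution of at least two functions from $L^1\cap L^2$, so it is bounded uniformly in $\xi$. The last integration is cut off by the test function.

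The numbers of legs $n_a\ge3$ of the fermion loops obey $\sum_a(n_a-2)=E-2+2L$. Collecting the powers of $M=\sqrt\pi/\epsilon$, we obtain \eqref{count} on the tilted contour.

\subsection{Tree diagrams}

Let $L=N_2=0$, and move the ends of each scalar line to the base points. The change of a line is bounded by $|\xi|/M$ times an average of translates of $K_1(\nu d/3)$, which lies in $L^1$. The resulting error is $O(\epsilon^{E-1})$.

The fermion loops can now be integrated separately. The identity $\int S(X,Y)S(Y,X')\,dY=-\partial_MS(X,X')$ holds on the contour. It turns the sum of the $n$-leg loops into the $(n-1)$-th mass derivative of
\begin{equation}
-\operatorname{tr}S(X,X)=\frac M\pi\ln M+\mathrm{const}\cdot M .
\end{equation}
For $n\ge3$ the divergent constant drops out. Including the couplings $\sqrt\pi$, the result is the local vertex $\epsilon^{n-2}\V^{(n)}(1)$.

\subsection{Return to real time}

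Let $\mathcal A(\theta,f)$ be a diagram integrated with a test function $f$ of the external parameters $(s_i,x_i)$, supported away from $s_i=0$. Alternatively, let it be the difference between a tree and its local counterpart. We have shown that
\begin{equation}\label{tilt}
|\mathcal A(\theta,f)|\le C_f\,(\cos\theta)^{-N}\epsilon^{a},
\end{equation}
where $a$ is the required exponent and the integer $N$ does not depend on $f$.

The convergence is absolute and locally uniform, so $\mathcal A$ is analytic in $\theta$. An imaginary shift $\theta\to\theta+i\beta$ only reparametrizes the contour, $s\to s\,e^{\beta\operatorname{sgn}s}$. Consequently
\begin{equation}
\partial_\theta\mathcal A(\theta,f)=\mathcal A\Big(\theta,\;i\sum_j\partial_{s_j}\big(|s_j|f\big)\Big),
\end{equation}
and all derivatives in $\theta$ obey \eqref{tilt} with the same $N$. Taylor's formula gives
\begin{equation}
\mathcal A(\theta)=\sum_{n=0}^N\frac{\theta^n}{n!}\,\partial_\theta^n\mathcal A(0)+\frac1{N!}\int_0^\theta d\theta'\,(\theta-\theta')^N\partial_\theta^{N+1}\mathcal A(\theta').
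\end{equation}
Since $\theta-\theta'\le\frac\pi2\cos\theta'$, the integrand is $O(\epsilon^a)$ uniformly. So the limit $\theta\to\pi/2$ exists and is $O(\epsilon^a)$. This proves both statements of section \ref{s3}.

\section{Calculation of the Keldysh propagator at finite times}\label{B}

Let $\tau$ and $v$ range over a bounded set, and put $r_k=g_k-g_k^0$. The integral $\int_0^\tau\!\int_0^vUg_k^0$ is $O(\tau)$. Integration by parts in $\tau$ or in $v$ shows that it is also $O(k)$ and $O(\tau/k)$. Then \eqref{modes} and Gronwall's inequality give
\begin{equation}
|r_k|\le C\min(\tau,k,\tau/k),\qquad\partial_vr_k=-\int_0^\tau\big[Ug_k^0+(1+U)r_k\big]d\tau' .
\end{equation}
The bounds $r_k=O(k)$ and $r_k=O(1/k)$ hold uniformly in the width $\Delta$ of the source. This justifies taking $\Delta\to0$ under the integral in \eqref{DK}.

For $k\le1$ it follows that $|\int f\partial_vr_k\,dv|\le Ck\|f\|_2$. For $k\ge1$ the same quantity is bounded by $\int_0^\tau|\widetilde{fU}(\tau',k)|\,d\tau'+C\|f\|_2/k$. By Plancherel's theorem $Q_\tau(f)\le2Q_0(f)+C\|f\|_2^2$, so $\G(\tau)$ is finite.

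For small $\tau$ the same integrations by parts give
\begin{equation}
\int f\,\partial_vg_k\,dv=-e^{-i\tau/k}\Big[ik\,\bar{\tilde f}(k)+J_k\,\overline{\widetilde{fU_0}}(k)\Big]+O\big(\tau\min(\tau,k,\tau/k)\big),
\end{equation}
where $J_k=\int_0^\tau e^{is/k}ds$. One has $J_k=\tau+O(\tau^2/k)$ and $\int_0^1|J_k|^2\,dk/k=\tau^2\ln(1/\tau)+O(\tau^2)$. For $f$ without a zero mode, $\int f\,dv=0$, we therefore find
\begin{equation}
Q_\tau(f)=Q_0(f)+\tau\int_0^\infty\frac{dk}{2\pi}\im\Big[\tilde f\;\overline{\widetilde{fU_0}}\Big]+\frac{\tau^2}{4\pi}\ln\frac1\tau\,\Big(\int fU_0\,dv\Big)^2+O(\tau^2).
\end{equation}
Insert $\overline{\widetilde{fU_0}}(k)=\int_{-\infty}^\infty\frac{dl}{2\pi}\tilde f(l)\,\bar{\tilde U}_0(k+l)$ into the linear term. The region $l<0$ gives a real double integral and drops out. Comparison with \eqref{Qnk} yields \eqref{early}.

\section{Calculation of the late-time amplitude}\label{C}

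We assume $\G\le\tau^\gamma$ and work in the window $|y|\le2\gamma\ln\tau+1$. The notation $A\lessapprox B$ means $A\le C\tau^{K\gamma}B$, where $K$ is a numerical constant. In particular, $e^{\pm y}\lessapprox1$. A prime denotes $d/d\rho=e^y\partial_v$ at fixed $\tau$, and $\|\cdot\|$ is the norm of $L^2(d\rho)$. On a slice, $\rho=2\tau e^y$ and $dy=d\rho/\rho$.

\subsection{The oscillator on one slice}

Put $\varpi=e^y(w_v+q_1/v)$ and $z=w+i\varpi$. Then \eqref{ode} becomes
\begin{equation}\label{zeq}
z'=-iz-i\mathcal N(w)+\R,\qquad\R=-\frac{e^yq_1}v-i\Big(\frac\varpi\rho+\frac{q_0}\tau\Big),
\end{equation}
where $\mathcal N=F-w=\frac12w^2-\frac16w^3+O(w^4)$. By \eqref{cons} and \eqref{ode}, $\|z\|\lessapprox1$ and $\|\R\|\lessapprox\tau^{-1}$.

The energy $\mathcal E=\frac12\varpi^2+\V(1+w)$ is comparable to $|z|^2$ and obeys $|\mathcal E'|\le C|z||\R|$. So both its mean value and its total variation over the window are $\lessapprox\tau^{-1}$. Hence
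\begin{equation}
|z|\lessapprox\tau^{-1/2}.
\end{equation}
The quadratic terms in \eqref{zeq} are removed by the substitution
\begin{equation}
Z=z-\tfrac18z^2+\tfrac14|z|^2+\tfrac1{24}\bar z^2,
\end{equation}
after which $|Z'+iZ|\le C(|z|^3+|\R|)$ and $\|Z'+iZ\|\lessapprox\tau^{-1}$. We define $b=\rho^{1/2}e^{i\rho}Z$. Then $|b|\lessapprox1$ and
\begin{equation}\label{dyb}
\|\partial_yb\|_{L^2(dy)}\le C\big(\|z\|+\|\rho|z|^3\|+\|\rho\R\|\big)\lessapprox1 .
\end{equation}
Inverting the substitution, we get
\begin{equation}
w=\tfrac12(Z+\bar Z)+\tfrac1{24}(Z^2+\bar Z^2)-\tfrac14|Z|^2+O(|Z|^3).
\end{equation}
So, up to $O(|Z|^4)$, $\mathcal N(w)$ is a sum of monomials $Z^j\bar Z^l$ of degree two and three. The only one with $j-l=1$ is $|Z|^2Z$. Its coefficient is $\frac1{48}-\frac18-\frac1{16}=-\frac16$.

\subsection{Evolution along a ray}

Fix a large $\tau_1$, a point $y_0\in I_{\tau_1}$, and $h=\tau_1^{-1/3}$. Let $\chi_h(y)$ be a smooth bump of unit integral and width $h$, centred at $y_0$. For $\tau_1\le\tau\le2\tau_1$ we test the solution with a wave packet, as in \cite{IT}:
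\begin{equation}
a(\tau)=2i\int\Psi\,w_v\,dv,\qquad\Psi=\rho^{-1/2}e^{i\rho}\chi_h(y).
\end{equation}

Here $w_v\,dv=(\varpi+\re\R)\,d\rho$ and $2i\varpi=Z-\bar Z+O(|Z|^2)$. The term $Z$ gives $\int\chi_hb\,dy$. By \eqref{dyb} this differs from $b(\tau,y_0)$ by $\lessapprox h^{1/2}$. The quadratic terms give $\lessapprox\tau^{-1/2}$. The term $\R$ gives $\lessapprox(\tau h)^{-1}$, and so does the term $\bar Z$ after one integration by parts. Thus
\begin{equation}\label{ab}
|a(\tau)-b(\tau,y_0)|\lessapprox\tau^{-1/6}.
\end{equation}

From \eqref{mean},
\begin{equation}
\dot a=-2i\int\big[w\,(\partial_\tau\partial_v+1)\Psi+\Psi\,\mathcal N(w)\big]dv .
\end{equation}
In the coordinates $(\rho,y)$ one has $\partial_\tau\partial_v=\partial_\rho^2+\rho^{-1}\partial_\rho-\rho^{-2}\partial_y^2$. Hence
\begin{equation}
(\partial_\tau\partial_v+1)\Psi=\rho^{-5/2}e^{i\rho}\big(\tfrac14\chi_h-\partial_y^2\chi_h\big),
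\end{equation}
and the first term in $\dot a$ is $\lessapprox(\tau h)^{-2}=O(\tau^{-4/3})$.

In the second term write $\Psi\,dv=\beta\,e^{i\rho}d\rho$ with $\beta=\rho^{1/2}\chi_h/2\tau$. This amplitude satisfies
\begin{equation}
\int|\beta|\,d\rho\lessapprox\tau^{1/2},\qquad\|\beta\|\lessapprox h^{-1/2},\qquad\int|\beta'|\,d\rho\lessapprox\tau^{-1/2}h^{-1}.
\end{equation}
The quartic remainder of $\mathcal N$ contributes $\lessapprox\tau^{-3/2}$. For the monomials of degree two and three,
\begin{equation}
\big(e^{i\rho}Z^j\bar Z^l\big)'=i(1-j+l)\,e^{i\rho}Z^j\bar Z^l+O\big(|Z|\,|Z'+iZ|\big).
\end{equation}
If $j-l\ne1$, integration by parts bounds the contribution by
\begin{equation}
C\int|\beta'||Z|^2d\rho+C\|\beta\|\,\sup|Z|\,\|Z'+iZ\|\lessapprox\tau^{-7/6}.
\end{equation}
The resonant monomial gives $\frac i{6\tau}\int\chi_h|b|^2b\,dy$. Using \eqref{dyb} and \eqref{ab} once more, we arrive at
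\begin{equation}
\Big|\tau\dot a-\frac i6|a|^2a\Big|\lessapprox\tau^{-1/6}.
\end{equation}
Integrate first the equation for $|a|$ and then the equation for $a$. For sufficiently small $\gamma$ the result is
\begin{equation}\label{dyadic}
b(\tau,y)=b(\tau_1,y)\exp\Big(\frac i6|b(\tau_1,y)|^2\ln\frac\tau{\tau_1}\Big)+O\big(\tau_1^{-1/7}\big),
\end{equation}
uniformly for $\tau_1\le\tau\le2\tau_1$ and $y\in I_{\tau_1}$.

\subsection{Properties of the limit}

The windows increase with time, and the errors in \eqref{dyadic} are summable over dyadic intervals. So $|b(\tau,y)|$ has a limit $|b_\infty(y)|$, and
\begin{equation}\label{modulus}
|b(\tau,y)|=|b_\infty(y)|+O(\tau^{-1/7})
\end{equation}
uniformly in $I_\tau$. Inserting this into \eqref{dyadic} and summing again, we see that $b\exp(-\frac i6|b_\infty|^2\ln\tau)$ converges uniformly on bounded intervals. Its limit $b_\infty$ is continuous. This is (a).

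If $b_\infty\equiv0$, then \eqref{modulus} gives
\begin{equation}
\int_{I_\tau}w_v^2\,dv\lessapprox\int_{I_\tau}|b|^2dy+\|\R\|^2\lessapprox\tau^{-2/7}.
\end{equation}
This tends to zero for small $\gamma$, which is (b).

For any fixed $y_1>0$ and late times, \eqref{cons} gives
\begin{equation}
\int_0^{y_1}|b|^2dy\le2\int_{0<y<y_1}|z|^2d\rho\le C\int\Big[w^2+\Big(1+\frac v\tau\Big)w_v^2\Big]dv+o(1)\le C,
\end{equation}
with $C$ independent of $y_1$. This is (c).

Finally, on a fixed interval of $y$ the function $b$ is bounded, by (a). There $\|z\|\le C$, $\|\rho|z|^3\|\le C$ and $\|\rho\R\|\le C\G^{1/2}$. Since $\G\ge1$, the first inequality in \eqref{dyb} gives (d).

\end{document}
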